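\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Local Counterdiabatic Driving for Jaynes-Cummings Lattices with Many Excitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Onsite counterdiabatic (CD) driving can hold a Jaynes-Cummings (JC) lattice in its ground state at any ramp speed if the lattice contains one excitation. With more excitations the polaritons interact and typically form a gapless liquid, to which gap-based guarantees for local CD driving do not apply. Here we prove error bounds for onsite CD driving with $n\le N$ excitations on $N$ sites. They hold at every ramp speed and assume no spectral gap. For periodic and open chains at filling $\rho=n/N$, the residual energy per excitation is $O(\rho^3)$ uniformly in $N$, which is one order below the kinetic energy, and the infidelity is $O(n^3/N)$. A matching lower bound on the ring shows that no number-conserving onsite drive reaches a lower order in the residual energy for fast ramps. We also treat arbitrary lattices. At fixed $n$ the infidelity vanishes with the system size in every dimension, and on flat-band lattices the driving is exact at finite filling. The preparation of Dicke states is given as an application.
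\end{abstract}
\maketitle

\emph{Introduction.} Arrays of coupled qubits and cavities provide a controllable setting for strongly correlated light. In a Jaynes-Cummings (JC) lattice, the qubit on each site makes the polaritons repel each other, which gives rise to Mott insulators, superfluids, and effective spin models~\cite{Hartmann,Greentree,Angelakis}. All of these phases involve many excitations. Their ground states can be reached by adiabatic ramps~\cite{CaiNpj}, but a slow ramp exposes the system to loss.

Counterdiabatic (CD) driving removes the need for a slow ramp by adding a term that cancels the diabatic transitions~\cite{Demirplak,Berry,STA}. The exact term is generally nonlocal, and variational, Floquet, and mean-field methods have been used to approximate it~\cite{Sels,Claeys,Hatomura}. Recent convergence proofs rely on a spectral gap. The expansion order in Ref.~\cite{Finzgar} grows with the inverse gap. Building on quasiadiabatic continuation~\cite{Hastings}, Orfi and Sels reach infidelity $\epsilon$ with operators whose range is $O(\log(N/\epsilon))$ divided by the gap~\cite{Orfi}. Bachmann, Maier, and Young obtain stretched-exponential accuracy for slow, uniformly gapped ramps~\cite{Bachmann}. A uniform chain at noninteger filling, however, has no uniform gap~\cite{YOA}. For JC lattices, Govindarajan and Tian found an onsite drive that is exact for periodic and open chains with one excitation~\cite{GT}. For two excitations, Cai \emph{et al.} obtained a four-operator drive on two sites, in a subspace that does not contain the ground state~\cite{Cai}.

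Here we extend the result of Ref.~\cite{GT} from one excitation on a chain to any number $n\le N$ of excitations on any lattice of $N$ sites. We keep their drive and prove that it controls the interacting system at all ramp speeds. For chains, we determine the order of the residual energy and show on the ring that it is optimal among number-conserving onsite drives in the fast limit. To our knowledge, these are the first speed-independent error bounds for onsite CD driving of an interacting gapless ground state that are uniform in the system size. All results are analytical, and the longer proofs are in the Supplementary Information (SI) below.

\emph{System and hard-core states.} In the frame rotating at the qubit frequency, and with $\hbar=1$, the Hamiltonian is
\begin{equation*}
H_{\rm r}=\sum_j\big[\Delta a_j^\dagger a_j+g(a_j^\dagger\sigma_j+\sigma_j^\dagger a_j)\big]-J\sum_{ij}A_{ij}a_i^\dagger a_j .
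\end{equation*}
Here $a_j$ and $\sigma_j$ are the cavity and qubit lowering operators, and $A$ is any fixed Hermitian matrix that is not a multiple of the identity. For a chain, $A$ is the adjacency matrix under the periodic (PBC) or open (OBC) boundary condition, and $N\ge3$. The total of the excitation numbers $m_j=a_j^\dagger a_j+\sigma_j^\dagger\sigma_j$ is conserved. We work in the sector $\sum_jm_j=n\le N$ and set $\rho=n/N$.

Let $\alpha$ be the largest eigenvalue of $A$. The matrix $\ell=\alpha-A$ has eigenvalues $0=\ell_1\le\ell_2\le\dots\le\ell_N=L$. We abbreviate $\sum_{ij}\ell_{ij}a_i^\dagger a_j$ as $a^\dagger\ell a$, and similarly for other operators. With $\Delta_0=\Delta-\alpha J$ and $\chi=\sqrt{\Delta_0^2+4g^2}$, define the mixing angle by $\cos2\theta=\Delta_0/\chi$ and $\sin2\theta=2g/\chi$, and write $c=\cos\theta$, $s=\sin\theta$. Up to a constant, the Hamiltonian is a sum of squares:
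\begin{equation}
K\equiv H_{\rm r}-\tfrac n2(\Delta_0-\chi)=J\,a^\dagger\ell a+\chi X,
\label{eq:K}
\end{equation}
where $X=\sum_ju_j^\dagger u_j$ and $u_j=c\,a_j+s\,\sigma_j$.

For $g>0$, the kernel of $u_j$ is spanned by the empty state $\ket0=\ket{0,g}$ and the lower polariton $\ket-=s\ket{1,g}-c\ket{0,e}$. We call a state \emph{hard-core} if every site lies in this kernel. On such states $a_j$ acts as $s\,p_j$ with $p_j=\ket0\bra-_j$, so the expectation value of $K$ is that of $Js^2p^\dagger\ell p$. This is the hard-core boson, or XY, model of Ref.~\cite{Angelakis}. Let $e_n$ be the lowest energy of $p^\dagger\ell p$ among hard-core states with $n$ excitations, and let $\ket\Phi$ be a state that attains it. The ground energy $E_0$ of $K$ then satisfies
\begin{equation}
0\le E_0\le Js^2e_n .
\label{eq:E0}
\end{equation}
The hopping does not leave the hard-core subspace invariant, and we do not restrict the dynamics to it.

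\emph{Local CD Hamiltonian.} The system evolves under $H_{\rm r}+H_{\rm L}$ with
\begin{equation}
H_{\rm L}=\dot\theta\,G,\qquad G=i\sum_j(\sigma_j^\dagger a_j-a_j^\dagger\sigma_j).
\label{eq:HL}
\end{equation}
For a chain this is the drive of Ref.~\cite{GT}. Because $\partial_\theta\ket-=-iG\ket-$, it carries every hard-core state along with $\theta$. For $n=1$, $\ket\Phi$ is an eigenstate of $K$, and the exactness found in Ref.~\cite{GT} follows.

To go beyond $n=1$, we follow the operators in Eq.~(\ref{eq:K}) under the derivative $D(O)=\partial_\theta O+i[G,O]$. From $i[G,a_j]=-\sigma_j$, $i[G,\sigma_j]=(1-2\sigma_j^\dagger\sigma_j)a_j$, and $\sigma_j^\dagger\sigma_ju_j=c\,\sigma_j^\dagger\sigma_ja_j$, we obtain
\begin{equation}
D\Big(\frac{a_j}{s}\Big)=-\frac{u_j}{s^2},\qquad
D(u_j)=-2\tan\theta\,\sigma_j^\dagger\sigma_j\,u_j .
\label{eq:D}
\end{equation}
These identities hold for every excitation number. Both right-hand sides are bounded operators times $u_j$. The errors of the drive are therefore controlled by $X$, which is itself part of the energy.

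\emph{Error bound.} Let $\Delta$, $g$, and $J$ be continuously differentiable on $[0,T]$, with $g>0$ and $J>0$, and let the system start in a ground state. We also allow $J(0)=0$ if $J$ is nondecreasing near $t=0$; the initial ground state is then taken to be $\ket\Phi$. This includes the hopping ramp of Ref.~\cite{GT}. We measure the error by the residual energy $W(t)=\av K-E_0$ and by the fidelity $F(t)$ with the instantaneous ground state.

Write $K=Js^2(Y+\Omega X)$ with $Y=a^\dagger\ell a/s^2$ and $\Omega=\chi/(Js^2)$. Let $\Omega_0=\min_t\Omega$ and
\begin{equation*}
\zeta=L/\Omega_0=\max_t\,(LJs^2/\chi).
\end{equation*}
This ratio of the hopping bandwidth to the polariton splitting need not be small. Throughout, $C$ denotes constants that depend only on the minima of $s$ and $c$, the total variation of $\theta$, the total increase of $\ln\Omega$, and an upper bound on $\zeta$. In particular, $C$ does not otherwise depend on $n$, $N$, or the speed of the ramp.

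The proof uses one static inequality. For every $\eta\in[-1,1]$, the operators $b_j=a_j/s+\eta u_j$ satisfy
\begin{equation}
b^\dagger\ell b+\tfrac14\Omega_0X\ge e_n-\delta
\label{eq:static}
\end{equation}
at all points of the ramp, where
\begin{equation}
\delta=\begin{cases}C\zeta\,e_n&\text{on any lattice (SI~B)},\\
C\zeta\,n\rho^3&\text{on a chain (SI~C)}.\end{cases}
\label{eq:delta}
\end{equation}
Define $M=Y+\Omega X-e_n+\delta$. At $\eta=0$, Eq.~(\ref{eq:static}) gives $M\ge\frac34\Omega X$. It also gives $E_0\ge Js^2(e_n-\delta)$, so that $W\le Js^2\av M$. Next let $Z=(a^\dagger\ell u+u^\dagger\ell a)/s$, and use Eq.~(\ref{eq:static}) at $\eta=\pm\eta_0$ with $\eta_0=\min\{1,1/(2\sqrt\zeta)\}$. Since $b^\dagger\ell b=Y+\eta Z+\eta^2u^\dagger\ell u$ and $\eta_0^2u^\dagger\ell u\le\Omega_0X/4$, we find $\pm\eta_0Z\le M$.

The operator $M$ commutes with $H_{\rm r}$ at equal times. Hence Eq.~(\ref{eq:D}) yields
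\begin{align*}
\frac{d\av M}{dt}={}&-\frac{\dot\theta}{s^2}\av Z+\dot\Omega\av X\\
&-4\Omega\dot\theta\tan\theta\sum_j\av{u_j^\dagger\sigma_j^\dagger\sigma_ju_j}.
\end{align*}
The last sum lies between $0$ and $\av X$, so each term is bounded above by a multiple of $\av M$. Initially $\av M\le\delta$, by Eq.~(\ref{eq:E0}) or, if $J(0)=0$, by SI~A. Gr\"onwall's inequality then gives, for $0<t\le T$,
\begin{equation}
\av M\le e^\Gamma\delta,\qquad W(t)\le e^\Gamma Js^2\delta,
\label{eq:main}
\end{equation}
with
\begin{equation*}
\Gamma=\int_0^T\!\Big[\frac{|\dot\theta|}{\eta_0s^2}+\frac{16}3|\dot\theta|\tan\theta+\frac{4\max(\dot\Omega,0)}{3\Omega}\Big]dt .
\end{equation*}
The exponent $\Gamma$ depends on the path in parameter space but not on how fast the path is traversed, and $e^\Gamma\le C$.

\emph{JC chains.} For both PBC and OBC, Eqs.~(\ref{eq:delta}) and (\ref{eq:main}) give our main result:
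\begin{equation}
\frac{W(t)}{n}\le C\,\zeta J\rho^3 .
\label{eq:chain}
\end{equation}
The bound is uniform in $N$ and so persists in the thermodynamic limit. It should be compared with two other energies. First, the hard-core chain is a free Fermi gas~\cite{Girardeau,LSM}, with $e_n/n\simeq\pi^2\rho^2/3$ for $1\ll n\ll N$. The residual energy is thus a fraction $O(\rho)$ of the kinetic energy. Second, a sudden ramp from $\ket\Phi$ without the drive leaves $W\ge n\chi\sin^2[\theta(T)-\theta(0)]-Je_n$. At low filling, the drive reduces the residual energy per excitation from order one to order $\rho^3$.

Fermionization of the JC chain has been seen numerically~\cite{DSouza}. For continuum Bose gases in one dimension, the Fermi energy and its first correction, of relative order $\rho$, were established in Ref.~\cite{ARS}. SI~C proves an operator inequality of this accuracy for the whole family of operators $b_j$, as the dynamical argument requires.

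For $n\le N/2$, SI~C also shows that
\begin{equation}
M\ge\frac{2n}{N^2}\big(1-\ket\Phi\bra\Phi\big).
\label{eq:Mgap}
\end{equation}
We have $\av M\le e^\Gamma\delta$ in the driven state and $\av M\le\delta$ in the true ground state. Both states are therefore close to $\ket\Phi$, and the triangle inequality for the trace distance gives
\begin{equation}
1-F(t)\le\frac{2N^2}{n}e^\Gamma\delta\le C\zeta\,\frac{n^3}{N}.
\label{eq:Fchain}
\end{equation}
The fidelity tends to one whenever $n^3/N\to0$, however short the ramp is.

\emph{Optimality.} A different onsite drive could depend on the site and act differently on each JC doublet. This freedom does not improve the order in Eq.~(\ref{eq:chain}). Take a ring with $N\ge4$ and $2\le n\le N$, and a ramp that starts from $\ket\Phi$ at $J(0)=0$. In SI~E we prove that, for every product $U=\prod_jU_j$ of single-site unitaries that conserve $m_j$, the state $U\ket\Phi$ has
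\begin{equation}
\frac Wn\ge\frac1C\,\frac{J^2}{\chi}\,\rho^3
\label{eq:lower}
\end{equation}
with respect to the final Hamiltonian.

Under any number-conserving onsite drive, the final state lies within $O(nL\int_0^TJ\,dt)$ of a state of this form. Equation~(\ref{eq:lower}) therefore applies to all such drives as $T\to0$. If $J/\chi$ is comparable to its maximum at the end of the ramp, it matches Eq.~(\ref{eq:chain}) in $n$, $N$, and $J$ up to a constant factor.

Equation~(\ref{eq:lower}) also rules out exact CD driving of this kind at any $T$. If the state stayed in the instantaneous ground state, $H_{\rm r}$ would contribute only a phase, and the final state would be some $U\ket\Phi$ with $W=0$. The exact result of Ref.~\cite{GT} thus cannot be extended to $n\ge2$ on the ring.

\emph{General lattices.} For an arbitrary matrix $A$, Eqs.~(\ref{eq:delta}) and (\ref{eq:main}) give
\begin{equation}
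W(t)\le C\,\zeta Je_n .
\label{eq:general}
\end{equation}
This has three consequences.

(i) On a graph with $z$ neighbors per site, the uniform hard-core state gives $e_n\le zq$ with $q=n(n-1)/(N-1)$. Hence $W/n\le Cz\zeta J\rho$. This is second order in the hopping at every filling up to and including $\rho=1$.

(ii) If $\ell_2>0$, then $1-F\le Ce_n/\ell_2$ (SI~D). On periodic hypercubic lattices of dimension $d$, this becomes
\begin{equation}
1-F(t)\le\begin{cases}Cn^3/\ln N,&d=2,\\ C\,d\,n^2N^{2/d-1},&d\ge3.\end{cases}
\label{eq:Fd}
\end{equation}
Together with Eq.~(\ref{eq:Fchain}), the driving is asymptotically exact for every fixed $n$ in every dimension.

(iii) If $e_n=0$, the driving is exact. This happens whenever $\ell$ has $n$ zero modes with disjoint supports, since placing one polariton in each mode creates no double occupancy. Such states are known from flat-band magnets and polariton lattices~\cite{Schulenburg,Biondi}. For example, let $-A$ be the adjacency matrix of a kagome lattice. The modes of alternating sign on the hexagons are zero modes of $\ell$, and $N/9$ of them can be packed without overlap on a commensurate torus. For all $\rho\le1/9$, the interacting system then stays exactly in its ground space at any speed.

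\emph{Dicke state in JC lattice.} The W-state ramp of Ref.~\cite{GT} runs from $g=0$ to $J=0$, and these endpoints lie outside the assumptions above. A direct estimate covers it. Consider a connected graph with $z$ neighbors per site, and any smooth ramp with $\chi>0$ and $g,J\ge0$ that starts at $g=0$ and $\Delta_0<0$. The initial ground state has all $n$ photons in the uniform mode. Let $\ket{\mathcal D_n}$ be the equal superposition of all hard-core configurations. In SI~F we show that
\begin{equation}
1-|\av{\mathcal D_n|\psi(T)}|^2\le\frac{n(n-1)}{N-1}\Big(1+5z\!\int_0^T\!J\,dt\Big)^2 .
\label{eq:Dicke}
\end{equation}
Once $J=0$, the same drive can turn $\theta$ to zero. This maps $\ket{\mathcal D_n}$ to the $n$-excitation Dicke state of the qubits. For $n=1$ the bound vanishes, and the W-state is recovered.

\emph{Physical implementation.} Equation~(\ref{eq:HL}) replaces the coupling $g$ by $g-i\dot\theta$ on every site. The waveform does not depend on $n$, so the controls discussed in Ref.~\cite{GT} suffice at every filling. As in any CD protocol, the initial ground state must be supplied. If all qubits and cavities decay at a common rate $1/T_1$, the evolution conditioned on no loss is the unitary evolution studied here. All the bounds then hold for this outcome, which has probability $e^{-nT/T_1}$. For $T=2.5$~ns and $T_1=30~\mu$s, the loss probability is below $10^{-4}$ per excitation. We have not optimized the constants $C$, so the bounds establish scaling laws and should not be used as numerical estimates for small devices.

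\emph{Conclusions.} We have proved speed-independent error bounds for onsite CD driving of JC lattices with many excitations. On chains the residual energy per excitation is $O(\rho^3)$. On the ring this order is optimal for fast onsite driving, and exact onsite driving is impossible for $n\ge2$ when only number-conserving terms are allowed. The driving is asymptotically exact at fixed $n$ in all dimensions and exact at finite filling on suitable flat-band lattices. The proof replaces the spectral gap by a static energy inequality, and this approach may apply to other dilute systems. Fillings above one and the optimal rates for the fidelity remain open.

\onecolumngrid
\bigskip
\begin{center}\textbf{Supplementary Information}\end{center}

\emph{A. Preliminaries.} Let $Q_j$ project onto the orthogonal complement of $\ker u_j$, and let $B=\sum_jm_jQ_j$. Then $\sum_jp_j^\dagger p_j+B=n$. On the doublet $\{\ket{m,g},\ket{m-1,e}\}$,
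\begin{equation*}
u^\dagger u=\begin{pmatrix}mc^2&\sqrt m\,cs\\ \sqrt m\,cs&(m-1)c^2+s^2\end{pmatrix}.
\end{equation*}
For $m=1$ the eigenvalues are $0$ and $1$. For $m\ge2$ the determinant is $m(m-1)c^4$ and the trace is at most $2m-1$, so the smaller eigenvalue is at least $mc^4/3$. Hence $B\le3X/c^4$.

For $b_j=a_j/s+\eta u_j$ with $|\eta|\le1$, we have $b_j=p_j+r_j$ with $r_j=b_jQ_j$. Since $a_j^\dagger a_j\le m_j$ and $u_j^\dagger u_j\le m_j$, it follows that $r_j^\dagger r_j\le\beta^2m_jQ_j$ with $\beta=2/\min_ts$. Put $\gamma=\Omega_0\min_tc^4/12$, so that $\gamma B\le\Omega_0X/4$ and $L/\gamma\le C\zeta$. Equation~(\ref{eq:static}) then follows from
\begin{equation}
b^\dagger\ell b+\gamma B\ge e_n-\delta,
\label{eq:S}
\end{equation}
which we prove in Secs.~B and C.

If $J(0)=0$, let $\Phi(t)$ be the hard-core state with the amplitudes of $\Phi$ and the angle $\theta(t)$. It obeys $i\partial_t\Phi=H_{\rm L}\Phi$, $X\Phi=0$, and $\|K\Phi\|=O(J)$. As $J$ is nondecreasing near $t=0$, Duhamel's formula gives $\|\psi-\Phi\|=O(tJ(t))$ up to a phase. Thus $\av Y\to e_n$ and $\Omega\av X=O(t^2J)\to0$, so that $\av M\to\delta$ as $t\to0$. Only this limit is used, so the implied constants may depend on $N$. The monotonicity of $J$ also keeps $\Gamma$ finite.

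\medskip
\emph{B. Static inequality on any lattice.} We first show that $e_{m+1}\le e_m+2L$ for $0\le m<N$. Let $h=p^\dagger\ell p$ on the hard-core space, and take expectations in its $m$-particle ground state. The commutation relations of the $p_j$ give
\begin{equation*}
\sum_j\av{p_j(h-e_m)p_j^\dagger}=\sum_j\av{p_j[h,p_j^\dagger]}
=2\sum_j\ell_{jj}\av{p_jp_j^\dagger}-\sum_{ij}\ell_{ij}\av{p_jp_i^\dagger}\le2L(N-m),
\end{equation*}
where we used $\ell\ge0$. The left side is at least $(e_{m+1}-e_m)(N-m)$, which proves the claim.

On the full space, $p^\dagger\ell p$ commutes with every $m_jQ_j$. On a joint eigenspace of these operators, it acts as $h$ for $n-B$ particles, restricted to the configurations in which the sites with $Q_j=1$ are empty. Therefore $p^\dagger\ell p\ge e_n-2LB$. For $0<\epsilon\le1$, the Cauchy-Schwarz inequality now gives
\begin{equation*}
b^\dagger\ell b\ge(1-\epsilon)\,p^\dagger\ell p-\epsilon^{-1}r^\dagger\ell r
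\ge(1-\epsilon)e_n-\epsilon^{-1}L(2+\beta^2)B .
\end{equation*}
Choose $\epsilon=L(2+\beta^2)/\gamma$. If $\epsilon\le1$, this proves Eq.~(\ref{eq:S}) with $\delta=\epsilon e_n\le C\zeta e_n$. If $\epsilon>1$, the same $\delta$ works because $b^\dagger\ell b\ge0$.

\medskip
\emph{C. Static inequality on a chain.} We combine the Jordan-Wigner transformation~\cite{LSM} with a separation of low and high momenta, a device also used for dilute Fermi gases~\cite{LSS}. Since $2\le L\le4$, we have $1/\gamma\le C\zeta\le C$.

\emph{Fermionic operators.} Define $S_j=\prod_{l<j}(-1)^{m_l}$, $f_j=S_jp_j$, and $\tilde r_j=S_jr_j$. On the full Hilbert space,
\begin{equation*}
\{f_i,f_j\}=0,\qquad\{f_i,f_j^\dagger\}=\delta_{ij}(1-Q_j).
\end{equation*}
The Pauli bound $\|\sum_j\varphi_jf_j\|^2\le\sum_j|\varphi_j|^2$ thus holds even outside the hard-core subspace.

Let $(\nabla f)_j=f_{j+1}-f_j$. For OBC, the bonds are $j=0,\dots,N$, and all operators on the sites $0$ and $N+1$ are zero. For PBC, the bonds are $j=1,\dots,N$. There $b_{N+1}=b_1$, and the string gives $f_{N+1}=(-1)^{n-1}f_1$ on $n$-excitation states, and likewise for $\tilde r$. The matrix $\nabla^\dagger\nabla$ has eigenvalues $4\sin^2(\kappa/2)$. For OBC, $\kappa=\pi k/(N+1)$ with $k=1,\dots,N$. For PBC, $\kappa\in(-\pi,\pi]$ and $e^{i\kappa N}=(-1)^{n-1}$. Order the eigenvalues as $\xi_1\le\dots\le\xi_N$, and put $\xi_{N+1}=\xi_N$. The normalized eigenvectors $w_k$ are sines or plane waves and obey $|(\nabla w_k)_j|^2\le2\xi_k/N$. Their occupation operators $\nu_k$ satisfy $0\le\nu_k\le1$ and $\sum_k\nu_k=n-B$.

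Set $\mu=(2\pi\rho)^2$, so that $\xi_{n+1}\le\mu$. Set $\xi_*=2-\alpha$, which vanishes for PBC and is at most $\mu/4$ for OBC. Then
\begin{equation*}
b^\dagger\ell b=\sum_j(b_{j+1}-b_j)^\dagger(b_{j+1}-b_j)-\xi_*\sum_jb_j^\dagger b_j,\qquad e_n=\sum_{k\le n}\xi_k-n\xi_*,
\end{equation*}
and $\Phi$ is the filled Fermi sea. With $\Delta_F=\xi_{n+1}-\xi_n$, we prove the stronger statement
\begin{equation}
b^\dagger\ell b+\gamma B\ge e_n-\delta+\Delta_F\big(1-\ket\Phi\bra\Phi\big),\qquad\delta=Cn\rho^3/\gamma .
\label{eq:Schain}
\end{equation}
If $\mu(1+\beta^2)>\gamma/4$, it follows from $b^\dagger\ell b\ge0$, because $e_n+\Delta_F\le2n\mu\le8(1+\beta^2)n\mu^2/\gamma$. From now on, assume $\mu(1+\beta^2)\le\gamma/4$.

\emph{Low and high momenta.} Fix a normalized $n$-excitation state $\psi$. For families of operators, write $\av{x,y}=\sum_j\av{x_j\psi|y_j\psi}$ and $\|x\|^2=\av{x,x}$. Let $O_j$ project onto odd $m_j$. Because $p_j$ leaves site $j$ empty, $O_jf_j=0$, and
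\begin{equation*}
S_{j+1}(b_{j+1}-b_j)=(\nabla f)_j+y_j,\qquad y_j=(\nabla\tilde r)_j+2O_j\tilde r_j .
\end{equation*}
Here $\|\tilde r\|\le\beta\av B^{1/2}$ and $\|y\|\le4\beta\av B^{1/2}$. Let $\epsilon=\min\{1/2,\gamma/(128\beta^2)\}$ and $\Lambda=\mu/\epsilon$, so that $\Lambda\le C\rho^2$. Split $f=f^<+f^>$, where $f^<$ contains the modes with $\xi_k\le\Lambda$. Since $\av{\nabla f^<,\nabla f^>}=0$,
\begin{align}
\|\nabla f+y\|^2&=\|\nabla f^<\|^2+\|\nabla f^>+y\|^2+2\,{\rm Re}\av{\nabla f^<,y}\nonumber\\
&\ge\|\nabla f^<\|^2+\epsilon\|\nabla f^>\|^2-2\epsilon\|y\|^2-2|\av{\nabla f^<,y}| .
\label{eq:split}
\end{align}
The first two terms of the last line are together at least $\sum_k\min(\xi_k,\mu)\av{\nu_k}$. The third satisfies $2\epsilon\|y\|^2\le\gamma\av B/4$.

\emph{Cross terms.} Summation by parts gives
\begin{equation*}
|\av{\nabla f^<,\nabla\tilde r}|=|\av{\nabla^\dagger\nabla f^<,\tilde r}|\le\Lambda\beta\sqrt{n\av B}.
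\end{equation*}
For the other part of $y$, we count the low modes. They have $|\kappa|\le\pi\sqrt\Lambda/2$, and $N\sqrt\Lambda\ge2\pi$, so there are at most $N\sqrt\Lambda$ of them. Hence $(\nabla f^<)_j=\sum_l\varphi_lf_l$ with $\sum_l|\varphi_l|^2\le2\Lambda^{3/2}$. The projector $O_j$ removes the term $l=j$ and commutes with all the others. The Pauli bound therefore gives
\begin{equation*}
\|O_j(\nabla f^<)_j\psi\|^2\le2\Lambda^{3/2}\av{O_j}.
\end{equation*}
This estimate is the origin of the factor $\rho^3$. Since $\sum_jO_j\le n$, we obtain
\begin{equation*}
2|\av{\nabla f^<,y}|\le\beta\sqrt{n\av B}\,\big(2\Lambda+6\Lambda^{3/4}\big).
\end{equation*}
The shift for OBC obeys
\begin{equation*}
\xi_*\|b\|^2\le\xi_*\big(\sqrt n+\beta\av B^{1/2}\big)^2\le n\xi_*+\Lambda\beta\sqrt{n\av B}+\mu\beta^2\av B .
\end{equation*}
Inserting these estimates into Eq.~(\ref{eq:split}) and using $\mu(1+\beta^2)\le\gamma/4$, we find
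\begin{equation*}
\av{b^\dagger\ell b+\gamma B}\ge\Big\langle\sum_k\min(\xi_k,\mu)\nu_k+\mu B\Big\rangle-n\xi_*
+\frac\gamma2\av B-\beta\sqrt{n\av B}\,\big(3\Lambda+6\Lambda^{3/4}\big).
\end{equation*}
The last two terms are together at least $-\beta^2n(3\Lambda+6\Lambda^{3/4})^2/(2\gamma)\ge-Cn\rho^3/\gamma$.

\emph{Filling the Fermi sea.} From $\xi_{n+1}\le\mu$, $\sum_k\nu_k+B=n$, and $\nu_k\le1$,
\begin{equation*}
\sum_k\min(\xi_k,\mu)\nu_k+\mu B\ge\sum_{k\le n}\xi_k+\sum_{k\le n}(\xi_{n+1}-\xi_k)(1-\nu_k)
\ge\sum_{k\le n}\xi_k+\Delta_F\Big(n-\sum_{k\le n}\nu_k\Big).
\end{equation*}
The $\nu_k$ commute with $B$. For $B\ge1$, their sum is at most $n-1$. For $B=0$ they are ordinary fermion occupations, and $\sum_{k\le n}\nu_k=n$ only on $\Phi$. The last bracket is thus at least $1-\ket\Phi\bra\Phi$, which proves Eq.~(\ref{eq:Schain}).

Finally,
\begin{equation*}
\Delta_F=4\sin\frac{\pi n}N\sin\frac\pi N\quad\text{(PBC)},\qquad
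\Delta_F=4\sin\frac{\pi(2n+1)}{2(N+1)}\sin\frac{\pi}{2(N+1)}\quad\text{(OBC)}.
\end{equation*}
Both are at least $2n/N^2$ for $n\le N/2$. Equation~(\ref{eq:Schain}) at $\eta=0$ then gives Eq.~(\ref{eq:Mgap}).

\medskip
\emph{D. Fidelity on general lattices.} Replace every $\sigma_j$ in Eq.~(\ref{eq:K}) by a bosonic operator. The result is a free-boson Hamiltonian whose quadratic form, restricted to at most one boson per qubit, is that of $K$. Its one-particle block for the mode $\ell_k$ has determinant $J\ell_k\chi s^2$ and trace $J\ell_k+\chi$. If $\ell_2>0$, there is exactly one zero mode, and all other one-particle energies are at least
\begin{equation*}
E_*=\frac{Js^2\ell_2}{1+J\ell_2/\chi}\ge\frac{Js^2\ell_2}{C}.
\end{equation*}
By the min-max principle, the second eigenvalue of $K$ is at least $E_*$. Since $K\ge0$, we get $(1-F)E_*\le\av K\le Js^2(e_n+e^\Gamma\delta)$. With $\delta=C\zeta e_n$, this is $1-F\le Ce_n/\ell_2$.

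A periodic hypercubic lattice has $\ell_2\ge16N^{-2/d}$. The bound $e_n\le2dq$ then gives Eq.~(\ref{eq:Fd}) for $d\ge3$. For $d=2$, we may assume $n^3\le\ln N$ and $N$ large. We use the standard Jastrow trial function~\cite{Jastrow}
\begin{equation*}
\prod_{i<j}v(x_i-x_j),\qquad v(x)=\min\Big\{1,\frac{\ln(1+|x|)}{\ln(1+N^{1/4})}\Big\},
\end{equation*}
where $|x|$ is the distance on the torus. It vanishes on double occupancy. It equals one outside a fraction $O(n^2/\sqrt N)$ of the $N^n$ configurations, so its squared norm is at least $N^n/2$. Its gradient in $x_i$ is at most $\sum_{j\ne i}|\nabla v(x_i-x_j)|$ in magnitude, and $\sum_x|\nabla v|^2\le C/\ln N$. The Cauchy-Schwarz inequality gives $e_n\le Cn^3/(N\ln N)$, which completes the proof of Eq.~(\ref{eq:Fd}).

\medskip
\emph{E. Lower bound on the ring.} All parameters below are those at $t=T$. Let $n_j=p_j^\dagger p_j$. By the Perron-Frobenius theorem, $\Phi$ has positive amplitudes and is translation invariant. Thus $\omega=\av{p_j^\dagger p_{j+1}}_\Phi$ is independent of $j$ and lies in $[0,\rho]$.

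\emph{Best onsite unitary.} Up to a global phase, $U$ replaces the polariton on site $j$ by a one-excitation state $\phi_j$, whose photon amplitude we call $x_j$. The hopping energy of $U\Phi$ is
\begin{equation*}
-2J\omega\sum_j{\rm Re}(x_j^*x_{j+1})\ge-2J\omega\sum_j|x_j|^2,
\end{equation*}
with equality when all $x_j$ are equal. The total energy is therefore smallest when every $\phi_j$ is the lower polariton for the detuning $\Delta-2J\omega/\rho$. Call the resulting state $\Phi'$ and its angle $\theta'$. This detuning lies in $[\Delta_0,\Delta_0+2J]$, so $\cot2\theta'\le\cot2\theta+J/(\chi sc)$ and $s'=\sin\theta'\ge1/C$. It remains to find a state whose energy is below that of $\Phi'$ by $J^2n\rho^3/(C\chi)$. From here on, $\ket-$, $p_j$, and $n_j$ are defined with the angle $\theta'$.

\emph{Pair probabilities.} For the Fermi sea,
\begin{equation*}
P_l\equiv\av{n_jn_{j+l}}=\frac1{N^2}\sum_{\kappa<\kappa'}\big|e^{i\kappa l}-e^{i\kappa'l}\big|^2\le l^2P_1,
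\end{equation*}
where the sum runs over occupied momenta. For $2\le n\le N/2$,
\begin{equation*}
P_1=\frac4{N^2}\sum_{m=1}^{n-1}(n-m)\sin^2\frac{\pi m}N\ge\frac{4n^2(n^2-1)}{3N^4}\ge\rho^4 .
\end{equation*}
For $n>N/2$ and $N\ge4$, we have $P_1=\rho^2-\sin^2(\pi\rho)/[N\sin(\pi/N)]^2\ge\rho^2-1/8$. In both cases $P_1\ge\rho^4/2$.

\emph{Lowering the energy.} On the $\lfloor N/2\rfloor$ disjoint bonds $(j,j+1)$ with odd $j<N$, define
\begin{equation*}
R_j=\ket{2,g}\bra-_j\otimes\ket0\bra-_{j+1},\qquad V=\exp\Big[\tau\sum_j(R_j-R_j^\dagger)\Big].
\end{equation*}
Since $R_j^\dagger\Phi'=0$, the derivative of the energy of $V\Phi'$ at $\tau=0$ is $2\,{\rm Re}\sum_j\av{KR_j}_{\Phi'}$. Only a photon hopping away from site $j$ can remove the double occupancy, so
\begin{equation*}
\av{KR_j}_{\Phi'}=-\sqrt2\,Js'^2\big(\av{n_jn_{j+1}}+\av{p_{j-1}^\dagger n_jp_{j+1}}\big)\le-\sqrt2\,Js'^2P_1 .
\end{equation*}
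The inequality uses the positivity of the amplitudes of $\Phi$.

To bound the higher orders, write $K=\sum_jK_j$ with $K_j=J(a_j-a_{j+1})^\dagger(a_j-a_{j+1})+\chi u_j^\dagger u_j$. The operator $V^\dagger K_jV$ acts on at most four consecutive sites and conserves their total excitation number, which is at most four in $\Phi'$. Its Taylor remainder beyond first order in $\tau$ vanishes if these sites hold fewer than two excitations. Otherwise it has norm at most $C\tau^2(J+\chi)$. The probability of two or more excitations is at most $3P_1+2P_2+P_3\le20P_1$. Using $\lfloor N/2\rfloor\ge N/3$, we obtain for $\tau>0$
\begin{equation*}
E_0-\av K_{\Phi'}\le NP_1\Big[-\frac{2\sqrt2}3Js'^2\tau+C(J+\chi)\tau^2\Big].
\end{equation*}
Minimizing over $\tau$, with $NP_1\ge n\rho^3/2$ and $J\le C\chi$, proves Eq.~(\ref{eq:lower}).

\medskip
\emph{F. Dicke states.} We may assume $q\le1$, since Eq.~(\ref{eq:Dicke}) is trivial otherwise. At $t=0$ we have $\theta=\pi/2$. The fidelity of the photon condensate with $\mathcal D_n$ is $\prod_{k<n}(1-k/N)\ge1-q$.

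Next, $X\mathcal D_n=0$ and $a^\dagger\ell a=\sum_{\av{ij}}(a_i-a_j)^\dagger(a_i-a_j)$. By the permutation symmetry of $\mathcal D_n$, a bond term annihilates the part of the state in which that bond holds fewer than two polaritons. On two excitations, a bond term has norm at most $4$. Two given sites are both occupied with probability $q/N$, and four given sites with probability at most $(q/N)^2$. There are $Nz/2$ bonds, and each shares a site with at most $2z$ bonds, itself included. Treating overlapping and disjoint pairs of bonds separately gives
\begin{equation*}
\|K\mathcal D_n\|^2\le16J^2\Big[\frac{Nz}2\,2z\,\frac qN+\Big(\frac{Nz}2\Big)^2\frac{q^2}{N^2}\Big]\le20J^2z^2q .
\end{equation*}
Since $i\partial_t\mathcal D_n=H_{\rm L}\mathcal D_n$, Duhamel's formula bounds the final trace distance by $\sqrt q+\int_0^T\|K\mathcal D_n\|\,dt$. This proves Eq.~(\ref{eq:Dicke}).

\end{document}
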